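# A short proof of the primitive element theorem for fields with commuting derivations and automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pogudin proved a primitive element theorem for fields of characteristic zero with commuting derivations and automorphisms, with no nondegeneracy assumption on the base field. We give a short proof of the full theorem. Its core is a lemma about triangular matrices, proved by a dimension count. We use only linear algebra and basic facts about transcendence degree.

## 1. Introduction

Let $E$ be a field of characteristic zero with derivations $\delta_1,\dots,\delta_s$ and automorphisms $\sigma_1,\dots,\sigma_t$, all commuting with one another, where $s,t\ge 0$. Let $F\subset E$ be a subfield stable under all $\delta_i$ and $\sigma_i^{\pm1}$. Write $\Theta$ for the monoid of formal monomials
$$\delta^\alpha\sigma^\beta=\delta_1^{\alpha_1}\cdots\delta_s^{\alpha_s}\sigma_1^{\beta_1}\cdots\sigma_t^{\beta_t},\qquad \alpha\in\mathbb Z_{\ge0}^s,\quad \beta\in\mathbb Z^t.$$
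It acts on $E$. Put $F\langle a_1,\dots,a_n\rangle=F(\theta a_j:\theta\in\Theta,\ 1\le j\le n)$.

**Theorem** (Pogudin [6, Theorem 2.1]). *Suppose that*

- **(H1)** *$E=F\langle a_1,\dots,a_n\rangle$;*
- **(H2)** *for each $j$, the family $(\theta a_j)_{\theta\in\Theta}$ is algebraically dependent over $F$;*
- **(H3)** *$\delta_1,\dots,\delta_s$ are linearly independent over $E$;*
- **(H4)** *$\sigma^\beta$ is the identity on $E$ only for $\beta=0$.*

*Then $E=F\langle a\rangle$ for some $a\in E$.*

### Previous work

Kolchin [2] proved the case $t=0$, and Cohn [1, p. 203, Theorem III] the case $(s,t)=(0,1)$. Both assumed that the independence condition already holds on $F$, which excludes base fields of constants. Pogudin removed this assumption for one derivation in [5], and then proved the theorem above in [6]. Lamont [4] gives a detailed exposition of the differential proofs of Kolchin and Pogudin.

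To my knowledge, the proof in [6, §6] is the only previous proof of the full theorem. It has four parts.

1. Three lemmas construct an auxiliary element $b$ that is sufficiently nonperiodic and has $\det(\delta_i\delta_jb)\ne0$.
2. Levin's theorem on difference-differential dimension polynomials bounds the order of a relation satisfied by a generic candidate for $a$.
3. Three further lemmas recover $b$ from this relation. They use truncated multivariate exponential series, uniqueness for a system of linear PDEs, conjugates in an algebraic closure, and a greatest common divisor of shifted minimal polynomials.
4. An induction absorbs the generators one at a time while maintaining four conditions.

### What is new

The new ingredient is Lemma 1. In place of one relation among the transforms $\theta a$ of the candidate, we take $N$ transforms that satisfy *more than $N/2$* independent relations. A dimension count then exhibits a shift of each generator as a quotient of two coefficients of linearized relations.

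This treats all generators at once, and it treats derivations and automorphisms alike. The auxiliary element, the power series and PDEs, the conjugates and the induction on generators are no longer needed. Nor is the theorem on dimension polynomials. Apart from Lemma 1, the proof needs two standard facts, Lemmas 2 and 3, which we prove in full.

Several ideas are borrowed. Differentiating a relation with respect to the indeterminate coefficients of a generic element, and then specializing, is a classical device going back to Kronecker. It is also used in [6]. Lemma 2 follows the Dedekind–Artin proof of the independence of characters. Lemma 3 is the elementary count that underlies Kolchin's dimension polynomial [3, Chapter II]. The threshold $N>2d$ in Lemma 1 is analogous to the one in Takens' embedding theorem [7]. No result from these sources is assumed.

## 2. A lemma on triangular matrices

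This section involves only ordinary fields. For $N=1$ and $W=1$, the lemma is the classical primitive element theorem in characteristic zero.

**Lemma 1.** *Let $F\subset L$ be fields of characteristic zero with $d=\operatorname{trdeg}_FL<N/2$. Let $W,M_1,\dots,M_n$ be $N\times N$ matrices over $L$, with $W$ invertible and each $M_j$ lower triangular. Put $M_0=I$. Then there are columns $q_0,\dots,q_n\in\mathbb Q^N$ such that the field generated over $F$ by the entries of*
$$\sum_{j=0}^n M_jWq_j$$
*contains at least one diagonal entry of each $M_j$.*

*Proof.* Let $u=(u_0,\dots,u_n)$ consist of $n+1$ columns of $N$ indeterminates each. Put
$$y=\sum_{j=0}^nM_jWu_j\in L[u]^N,\qquad K=F(u,y)\subset L(u).$$
Consider the $K$-vector space of rows
$$V=\{c\in K^N:\ cM_jW\in K^N\ \text{ for } j=0,\dots,n\}.$$

*Step 1: $\dim_KV\ge N-d$.* Suppose that $R\in F[u,Y_1,\dots,Y_N]$ satisfies $R(u,y)=0$. Differentiating this identity in $L[u]$ with respect to the entries of $u_j$ gives
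$$\nabla_YR(u,y)\,M_jW=-\nabla_{u_j}R(u,y)\in K^N,$$
where gradients are written as rows. Hence $\nabla_YR(u,y)\in V$.

Choose a transcendence basis $(y_i)_{i\in S}$ of $K$ over $F(u)$. Since $K\subset L(u)$, we have $|S|\le d$. For each $k\notin S$, clear denominators in the minimal polynomial of $y_k$ over $F(u,y_i:i\in S)$. This gives a relation $R_k$ involving only $u$, $Y_k$ and the $Y_i$ with $i\in S$. As the characteristic is zero, $(\partial R_k/\partial Y_k)(u,y)\ne0$. Thus, among the coordinates outside $S$, the row $\nabla_YR_k(u,y)$ is nonzero exactly at $k$. These $N-|S|$ elements of $V$ are therefore linearly independent.

*Step 2: $K$ contains a diagonal entry of each $M_j$.* Fix $j$. Since $2\dim_KV>N$, the $K$-linear map
$$V\times V\to K^N,\qquad (c,c')\mapsto cM_jW-c'W$$
kills a nonzero pair $(c,c')$. As $W$ is invertible, $cM_j=c'$. In particular $c\ne0$. Let $c_k$ be the last nonzero entry of $c$. Because $M_j$ is lower triangular, $c'_k=c_k(M_j)_{kk}$. Hence
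$$\lambda_j:=(M_j)_{kk}=c'_k/c_k\in K.$$

*Step 3: specialization.* Write $\lambda_jQ_j(u,y)=P_j(u,y)$, where $P_j,Q_j$ are polynomials over $F$ and $Q_j(u,y)\neq0$. Since $\lambda_j\in L$, these are identities in $L[u]$. As $\mathbb Q$ is infinite, the nonzero polynomial $\prod_jQ_j(u,y)\in L[u]$ is nonzero at some rational point $q=(q_0,\dots,q_n)$. Substituting $u=q$ gives $\lambda_j\in F(y(q))$ for every $j$. ∎

## 3. Two standard facts

Assume (H1)–(H4). For $m\ge0$, put
$$T_m=\{\delta^\alpha\sigma^\beta:\ \text{all }\alpha_i\le m\text{ and all }|\beta_i|\le m\},\qquad E_m=F(\theta a_j:\theta\in T_m,\ 1\le j\le n).$$
Then $T_mT_r\subset T_{m+r}$, and $E$ is the increasing union of the $E_m$.

Order $\Theta$ by comparing the tuples $(|\alpha|,\alpha,\beta)$ lexicographically, where $|\alpha|=\sum_i\alpha_i$. This total order $\prec$ is preserved by multiplication. For multi-indices, $\nu\le\alpha$ denotes componentwise comparison, and it implies $\delta^\nu\sigma^\beta\preceq\delta^\alpha\sigma^\beta$. The Leibniz rule reads
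$$\delta^\alpha\sigma^\beta(bx)=\sum_{0\le\nu\le\alpha}\binom{\alpha}{\nu}\,(\delta^{\alpha-\nu}\sigma^\beta b)\,(\delta^\nu\sigma^\beta x).\tag{1}$$

We use two elementary observations.

**(A)** Maps $f_1,\dots,f_N$ from a set $X$ to $E$ are linearly independent over $E$ if and only if $\det(f_k(x_i))\ne0$ for some $x_1,\dots,x_N\in X$. Indeed, both conditions say that the vectors $(f_1(x),\dots,f_N(x))$, $x\in X$, span $E^N$.

**(B)** Let $Z\subset E$. If $x\in E$ lies in (respectively, is algebraic over) $F(Z)$, then $\delta^\alpha\sigma^\beta x$ lies in (respectively, is algebraic over) $F(\delta^\nu\sigma^\beta z:z\in Z,\ \nu\le\alpha)$. This is clear for $\sigma^\beta$. For a single $\delta_i$, it follows from the quotient rule and from differentiating the minimal equation of $x$. The general case follows by iteration.

Fix $r$ so large that the following hold.

- **(i)** For each $j$, the family $(\theta a_j)_{\theta\in T_r}$ is algebraically dependent over $F$.
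- **(ii)** The restrictions of $\delta_1,\dots,\delta_s$ to $E_r$ are linearly independent over $E$.
- **(iii)** The restrictions of the $\sigma^\beta$, $\beta\in\mathbb Z^t$, to $E_r$ are pairwise distinct.

Condition (i) holds for large $r$ by (H2), and (ii) holds for large $r$ by (H3) and (A). Condition (iii) holds for every $r$. For if $\sigma^\beta$ and $\sigma^\gamma$ agree on $F$ and on the $a_j$, then by commutativity they agree on all $\theta a_j$, hence on $E$, and (H4) gives $\beta=\gamma$.

**Lemma 2.** *For every $m$, the maps $\theta\colon E_r\to E$, $\theta\in T_m$, are linearly independent over $E$.*

*Proof.* Suppose not. Among the nontrivial $E$-linear combinations $D=\sum c_{\alpha,\beta}\delta^\alpha\sigma^\beta$ of elements of $T_m$ that vanish on $E_r$, choose one whose largest monomial $\delta^\mu\sigma^\gamma$ is as small as possible. For any $b\in E_r$, the map
$$x\mapsto D(bx)-(\sigma^\gamma b)\,D(x)$$
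also vanishes on $E_r$. Its expansion by (1) involves only monomials of $T_m$ smaller than $\delta^\mu\sigma^\gamma$. By minimality, every coefficient of this expansion is zero, for every $b\in E_r$.

If $\mu=0$, then $D=\sum c_{0,\beta}\sigma^\beta$, and the coefficient of $\sigma^\beta$ in the expansion is $c_{0,\beta}(\sigma^\beta b-\sigma^\gamma b)$. By (iii), $c_{0,\beta}=0$ for all $\beta\ne\gamma$. Then $D(1)=c_{0,\gamma}\ne0$, a contradiction.

Otherwise write $\mu=\nu+e_k$ with $\nu\ge0$, where $e_1,\dots,e_s$ are the unit vectors. All monomials of $D$ have $|\alpha|\le|\nu|+1$, so the coefficient of $\delta^\nu\sigma^\gamma$ in the expansion is
$$\sum_{i=1}^s(\nu_i+1)\,c_{\nu+e_i,\gamma}\,\sigma^\gamma(\delta_ib)=0.$$
Applying $\sigma^{-\gamma}$ gives a linear relation among the $\delta_i$ on $E_r$. It is nontrivial because $c_{\mu,\gamma}\ne0$. This contradicts (ii). ∎

**Lemma 3.** *For every $m$, we have $\operatorname{trdeg}_FE_{m+r}\le n\,(|T_{m+r}|-|T_m|)$.*

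*Proof.* Fix $j$. By (i), there is $\eta\in T_r$ such that $\eta a_j$ is algebraic over $F(\theta a_j:\theta\in T_r,\ \theta\prec\eta)$. By (B) and the properties of $\prec$, for every $\rho\in T_m$ the element $\rho\eta a_j$ is algebraic over
$$F(\theta a_j:\theta\in T_{m+r},\ \theta\prec\rho\eta).$$
So when we adjoin the elements $\theta a_j$, $\theta\in T_{m+r}$, to $F$ in increasing order of $\theta$, at least $|T_m|$ of the steps are algebraic. The resulting field has transcendence degree at most $|T_{m+r}|-|T_m|$ over $F$. Now sum over $j$. ∎

## 4. Proof of the theorem

Since $|T_m|=(m+1)^s(2m+1)^t$, we have $|T_{m+r}|/|T_m|\to1$ as $m\to\infty$. By Lemma 3, we can fix $m$ such that $L=E_{m+r}$ and $N=|T_m|$ satisfy
$$\operatorname{trdeg}_FL<N/2.$$
List $T_m$ as $\theta_1\prec\dots\prec\theta_N$. For $x\in E$, let $J(x)$ be the column with entries $\theta_1x,\dots,\theta_Nx$. The map $J$ is $\mathbb Q$-linear.

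By Lemma 2 and (A), there are $w_1,\dots,w_N\in E_r$ such that the matrix $W$ with columns $J(w_1),\dots,J(w_N)$ is invertible. Its entries lie in $L$ by (B). By (1), for $1\le j\le n$ we have
$$J(a_jx)=M_jJ(x)\qquad(x\in E),$$
where $M_j$ is a lower triangular matrix over $L$ whose diagonal entries all have the form $\sigma^\beta a_j$.

Take $q_0,\dots,q_n\in\mathbb Q^N$ from Lemma 1. Put $a_0=1$ and $M_0=I$, and set
$$a=\sum_{j=0}^n\sum_{i=1}^N(q_j)_i\,a_jw_i.$$
Then $J(a)=\sum_jM_jWq_j$, and the entries of this column lie in $F\langle a\rangle$. By Lemma 1, for each $j$ the field $F\langle a\rangle$ contains $\sigma^\beta a_j$ for some $\beta$. Applying $\sigma^{-\beta}$ shows that it contains $a_j$. Hence $F\langle a\rangle=E$. ∎

**Remark (one operator).** If $s+t=1$, the choices can be made explicit. Here $d=\operatorname{trdeg}_FE$ is finite by Lemma 3. Call the operator $\phi$. If $\phi$ is a derivation, let $b\in E$ be any element with $\phi b\ne0$. If it is an automorphism, let $b$ be any element with $b,\phi b,\dots,\phi^{2d}b$ distinct. Run the argument above with $L=E$, $N=2d+1$, $\theta_k=\phi^{k-1}$ and $w_i=b^{i-1}$. Then $\det W$ is either the Wronskian $(\phi b)^{N(N-1)/2}\prod_{k<N}k!$ or a Vandermonde determinant, and it is nonzero in both cases. So there is a primitive element of the form
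$$p_0(b)+p_1(b)a_1+\dots+p_n(b)a_n,\qquad p_j\in\mathbb Q[X],\quad \deg p_j\le 2d.$$
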